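# Connected components of strata of real abelian differentials on non-dividing curves

Claude

*Autonomous unpublished manuscript*

*Composantes connexes des strates de différentielles abéliennes réelles sur les courbes non séparantes*

**Résumé.** Nous déterminons les composantes connexes de toutes les strates de différentielles holomorphes réelles sur les courbes réelles non séparantes.

**Abstract.** We classify the connected components of all strata of real holomorphic differentials on non-dividing real curves. This is the analogue of the Kontsevich–Zorich theorem for non-orientable surfaces, with or without boundary. Without real zeros, the components correspond bijectively to those of the complex stratum. With real zeros, they are distinguished by the arrangement of the zeros and by an Arf invariant, apart from an explicit list of exceptional components. Those which are not hyperelliptic occur only for curves of genus $g$ with $g-2$, $g-1$ or $g$ ovals.

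**AMS Classification 2020:** 32G15, 30F30, 30F50, 14P25.

**Keywords:** real curves, abelian differentials, Klein surfaces, spin structures, moduli spaces.

**Contents.** Introduction. 1. The diagrams of a real differential. 2. Study of tree diagrams. 3. Study of the types with a single large site.

## Introduction

Let $X$ be a compact connected Riemann surface of genus $g\ge2$ with an anti-holomorphic involution $\sigma$. The fixed locus $\mathbb RX$ consists of $k\geq 0$ circles, called ovals. We assume that $(X,\sigma)$ is *non-dividing*, that is, $X\setminus\mathbb RX$ is connected. The quotient $N=X/\sigma$ is then non-orientable, with $k$ boundary circles and $c=g+1-k$ crosscaps. A *real differential* is a non-zero holomorphic form $\omega$ with $\sigma^*\omega=\bar\omega$. The triples $(X,\sigma,\omega)$ with prescribed orders of zeros form a real orbifold. We determine its connected components.

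The complex strata $\mathcal H(m_1,\dots,m_p)$ were treated by Kontsevich and Zorich [KZ]. They have at most three components, distinguished by hyperellipticity and spin parity. That result has been extended to quadratic, meromorphic, framed and higher-order differentials [La, B1, B2, AA]; see [CY] for a survey. Over $\mathbb R$, Natanzon [N] classified the components of the spaces of spin curves. A few strata are discriminant complements of simple singularities [LM], whose real components are known [Lo, V]. We know of no earlier classification for general real strata, even when $k=0$.

The answer is simplest in the absence of real zeros.

**Theorem 1.** *Let $m_1,\dots,m_r$ be positive integers with sum $g-1$, and let $0\le k\le g$. For each connected component $\mathcal C$ of $\mathcal H(m_1,m_1,\dots,m_r,m_r)$, the space of real differentials in $\mathcal C$ without real zeros, on non-dividing curves with $k$ ovals, is non-empty and connected.*

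The analogous statement with real zeros is false, already in $\mathcal H(6)$. To state the general result, note that the horizontal vector field $\xi$, defined by $\omega(\xi)=1$, descends to $N$. A *site* is either the image in $N$ of a pair of conjugate zeros, or an oval carrying zeros.

An even number $2n$ of horizontal *rays* run from a site into the interior of $N$, alternately outgoing and incoming. We call $n$ the *size* of the site, and say that the site is *large* if $n\ge2$. For a pair of zeros of order $m$ we have $n=m+1$. For an oval, $2n$ is the sum of the orders of its zeros.

The rays delimit $2n$ *sectors*. Number them cyclically by $\mathbb Z/2n$, so that the ray between $0$ and $1$ is outgoing. Two such numberings differ by an element of the group
$$G_n=\{s\mapsto s+2a,\quad s\mapsto 2a+1-s\}.$$
A sector is *marked* if it borders an arc of the oval between consecutive zeros. The set $S$ of marked sectors is empty for a conjugate pair. For an oval, it records the cyclic sequence of orders of the zeros and the direction of $\xi$ between them. The site is *symmetric* if some reflection $s\mapsto 2a+1-s$ preserves $S$.

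The *type* $\tau$ of the differential consists of $c$, the number $k_0$ of ovals without zeros, and the unordered list of the pairs $(n_i,S_i)$, $1\le i\le r$, each taken modulo $G_{n_i}$. It is locally constant on a stratum and satisfies
$$\sum_i(n_i-1)=c+k_0-2.\tag{1}$$
Let $\mathcal R(\tau)$ be the space of real differentials of type $\tau$.

Suppose that $\tau$ has exactly one large site $(n,S)$, with $n\ge3$. Put $S^*=S$ if there is no other site, and $S^*=\mathbb Z/2n$ otherwise. An *axis* is a pair $\{a,a+n\}$ of opposite sectors. It is *rigid* if one of the following holds:

- $c\le2$;
- $c=3$ and every element of $S^*$ is at distance at most $1$ from the axis;
- $c\ge4$ and $S^*$ is contained in the axis.

**Theorem 2.** *Let $\tau$ satisfy (1), with $c\ge1$ and $r\ge1$. Put $\varepsilon=1$ if some site of even size is symmetric, and $\varepsilon=2$ otherwise. The number of connected components of $\mathcal R(\tau)$ is:*

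1. *one, if there is no large site;*
2. *$\varepsilon$, if there are at least two large sites, or exactly one and it has size $2$;*
3. *$\varepsilon+\kappa$, if there is exactly one large site $(n,S)$ and $n\ge3$, where $\kappa$ is the number of orbits of rigid axes under the stabilizer of $S$ in $G_n$. The one exception is that the number is $1+\kappa$ when $n=3$ and all three axes are rigid.*

For instance, when $g\ge5$, the non-dividing real locus of $\mathcal H(2g-2)$ has the following numbers of components.

| Ovals | $1\le k\le g-3$ | $k=g-2$ | $k=g-1$ or $g$ |
|---|---|---|---|
| Components | $3$ | $5$ | $g+1$ |

Dividing curves are not treated in this article.

In §1 we describe horizontally periodic differentials by diagrams, a variant of the separatrix diagrams of [KZ], and construct moves between them. In §2 we reduce every diagram to a collection of plane trees and define the Arf invariant. Section 3 deals with the exceptional components and completes the proofs.

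## 1. The diagrams of a real differential

### 1.1 Framings and diagrams

Fix a representative $(n_i,S_i)_{1\le i\le r}$ of $\tau$. A *framing* is a numbering of the sites, and of the sectors at each site, for which the $i$-th site has data $(n_i,S_i)$. Framed differentials form a finite cover $\widetilde{\mathcal R}(\tau)$ of $\mathcal R(\tau)$. From now on we also allow sites with $n=1$ and $S=\emptyset$. These are pairs of conjugate marked points, counted among the zeros.

Write $\omega=\alpha+i\beta$, so that $\sigma^*\alpha=\alpha$ and $\sigma^*\beta=-\beta$. We use the following standard facts (see [KZ]).

- The classes of $\alpha$ and $\beta$, in the invariant and anti-invariant parts of the cohomology relative to the zeros, are local coordinates.
- Two closed forms with $\alpha\wedge\beta>0$ away from the zeros, and standard near the zeros, define an abelian differential.
- If $[\beta]$ is rational, the differential is *periodic*: every horizontal leaf is closed or is a saddle connection.

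For a periodic differential, call *chords* the horizontal saddle connections running in the interior of $N$. The sites and the chords form the *spine*. Its complement consists of *bands* of three kinds: annuli with both ends on the spine, annuli ending on an oval without zeros, and Möbius bands.

The differential is *simple* if each component of the spine contains a single site and has a planar neighbourhood. The chords at a site of size $n$ then form a non-crossing matching of the $2n$ rays. This matching has $n+1$ *faces*, which are the vertices of a plane tree whose edges are the chords. Following $\xi$, the boundary of a face is a cyclic word in chords and sectors. All the sectors of a face have the same parity, and adjacent faces have opposite parities. A face with only one chord is a *petal*.

**Definition 1.1.** A *diagram* consists of a non-crossing matching at each site, and an *attachment* for each face. A face may be *glued* to another face by an annulus, or carry a *boundary cap*, or carry a *Möbius cap*. The *site graph*, with the sites as vertices and the gluings as edges, must be connected. If it is a tree, we speak of a *tree diagram*.

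A *metric* assigns positive lengths to the chords and marked sectors, and length zero to the other sectors, so that glued faces have equal perimeters. A diagram is *realizable* if it has a metric. Metrics form a convex set, and the heights and twists of the bands are free. Hence the differentials with a given diagram form a connected set. Two realizable diagrams are *equivalent* if they give the same component of $\widetilde{\mathcal R}(\tau)$.

The framing orients a neighbourhood of each site. A gluing respects these orientations exactly when it joins faces of opposite parities. By (1), a tree diagram of type $\tau$ has $k_0$ boundary caps and $c$ Möbius caps. It is always realizable, since the sites can be rescaled one after another.

The first part of the next lemma uses the argument of maximizing the number of cylinders, from [SW, W]. The second is a variant of the theorem of Danthony and Nogueira [DN] on one-sided leaves.

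**Lemma 1.1.** *Let $\mu$ be the maximal number of horizontal Möbius bands on a differential in a given component of $\widetilde{\mathcal R}(\tau)$.*

1. *The component contains a simple periodic differential with $\mu$ Möbius bands.*
2. *On any differential of the component with $\mu$ Möbius bands, the complement of their cores in $N$ is orientable.*

*Proof.* Let $\eta$ be an oriented closed curve in the interior of $N$ avoiding the zeros. Denote by $\delta_\eta$ an anti-invariant closed form, Poincaré dual to the preimage of $\eta$ and supported near it. Up to a constant, this is the logarithmic derivative of one of the equivariant functions of [Cr, §3.1.1]. For small $t$, the pair $(\alpha,\beta+t\delta_\eta)$ is a real differential.

(1) The core of a Möbius band lifts to an invariant cycle, so its $\beta$-period always vanishes. Möbius bands therefore persist under small deformations. Among the differentials with $\mu$ Möbius bands and rational $[\beta]$, choose one with as many cylinders as possible.

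Suppose it is not simple. Then some closed curve $\eta$ close to the spine crosses some chord exactly once. Indeed, if a chord joins two sites, take a circle around one of them. Otherwise some chord is one-sided or crosses another chord at their site, and is then a non-separating loop.

For small rational $t\neq0$, the form $\beta+t\delta_\eta$ keeps the cores of all the cylinders, and has non-zero period on this chord. If no new cylinder appeared, every path between zeros avoiding the old cores would have period zero. This contradicts maximality.

(2) Suppose that a one-sided simple closed curve $\eta$ avoids the cores. After a perturbation, $[\beta]$ is rational. Take a large integer $M$ such that $M\beta$ has even periods, and replace $\beta$ by $\beta'=\beta+\delta_\eta/M$. Let $f:X\setminus\mathbb RX\to\mathbb R/\mathbb Z$ be a primitive of $M\beta'$, normalized so that $f\circ\sigma=-f$.

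Add to $f$ a small odd function, supported near the zeros and ovals and locally constant close to them, and change $\beta'$ accordingly. We can thus arrange that the values of $f$ at the non-real zeros, and its limits along the ovals, differ from $0$ and $1/2$. The levels $f=0$ and $f=1/2$ then project to unions $Y_0$, $Y_1$ of closed leaves of $N$.

Compute intersections modulo $2$. For every two-sided loop $\gamma$ we have $Y_i\cdot\gamma=\eta\cdot\gamma$. Along a lift of $\eta$, the function $f$ goes from some $y$ to $-y$ modulo $\mathbb Z$, so $(Y_0+Y_1)\cdot\eta=1$. Hence one of the two curves, say $Y$, has the same intersection numbers as $\eta$ with all loops. In particular $Y\cdot Y=1$, so $Y$ has a one-sided component $\gamma$. Since $\eta\cdot\gamma=Y\cdot\gamma=1$, this leaf is not an old core. We have found $\mu+1$ Möbius bands, a contradiction. ∎

### 1.2 Moves

Let $A$ be a face, and let $e_1,\dots,e_j$ be distinct chords of $A$ in cyclic order, with indices in $\mathbb Z/j$. Let $A_a$ be the face on the other side of $e_a$. Write
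$$\partial A=e_1G_1\cdots e_jG_j,\qquad \partial A_a=e_aH_a .$$
The *rotation* of these $j$ chords replaces them by the chords $e_a^*$ joining the initial ray of $e_{a+1}$ to the final ray of $e_a$. The new matching is non-crossing, and its new faces are given by
$$\partial A^*=e_j^*H_j\cdots e_1^*H_1,\qquad \partial A_a^*=e_a^*G_a .$$
The inverse of a rotation is a rotation. We write $|\cdot|$ for the length of a word.

**Lemma 1.2.** *Each of the following moves turns a realizable diagram into an equivalent one. Faces which are not mentioned keep their attachments.*

**$(M_j)$** *Suppose that $j=2q+1$, that $A$ has a Möbius cap, and that some metric satisfies*
$$|e_a|=z_a+|G_{a+q}|+z_{a+q+1},\qquad z_a>0.$$
*Rotate the $e_a$, give $A^*$ a Möbius cap, and give $A^*_{a+q}$ the attachment of $A_a$.*

**$(F_j)$** *Suppose that $A$ is glued to a face $B$ of another site, with $\partial B=f_1G'_1\cdots f_jG'_j$ and $\partial B_a=f_aH'_a$. Suppose that some metric satisfies*
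$$|f_a|=x_a+|G_a|+y_a,\qquad |e_{a+1}|=y_a+|G'_a|+x_{a+1},\qquad x_a,y_a>0 .$$
*Rotate the $e_a$ and the $f_a$, and glue $A^*$ to $B^*$. Give $A^*_a$ the attachment of $B_a$, and give $B^*_a$ that of $A_{a+1}$.*

*Proof.* For $(M_j)$, substitute $e_a=z_aG_{a+q}z_{a+q+1}$, where $z_a$ now also denotes a segment of that length. The word $\partial A$ becomes a square. In the Möbius band, each $G_{a+q}$ therefore faces an interior part of $e_a$.

Let the height of this band tend to zero. No zero approaches another zero or an oval across the band. The differentials thus converge in $\widetilde{\mathcal R}(\tau)$. In the limit, the $z_a$ are one-sided chords, and the band of $A_a$ is attached along the cyclic word
$$z_a\,G_{a+q}\,z_{a+q+1}\,H_a.\tag{2}$$

In the new diagram, put $e^*_{a+q}=z_{a+q+1}H_az_a$. Then $\partial A^*_{a+q}$ becomes the word (2), so these lengths define a metric. Moreover $\partial A^*$ becomes a square. Shrinking its Möbius band gives the same limit as before.

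For $(F_j)$, substitute
$$f_a=x_aG_ay_a,\quad e_{a+1}=y_aG'_ax_{a+1},\quad e^*_a=y_aH'_ax_a,\quad f^*_a=x_{a+1}H_{a+1}y_a .$$
This gives the following equalities of cyclic words:
$$\partial A=\partial B,\quad \partial A^*=\partial B^*,\quad \partial A_a^*=\partial B_a,\quad \partial B_a^*=\partial A_{a+1}.$$
The first two prescribe the twists of the old and new annuli. Shrinking either annulus causes no degeneration, as above. The last two show that the limits coincide. ∎

**Remark 1.1.** For $j=1$ the matchings do not change.

The move $(M_1)$ exchanges a Möbius cap with the attachment on the other side of a chord $e$. It only requires that $e$ make up more than half the perimeter of the capped face.

Say that a site $u$ is *inserted* in a band along its chord $e$ when the band is cut along a two-sided closed leaf and the two sides are attached to the two faces of $e$. The move $(F_1)$ *slides* $u$ across a chord $f$ bounding that band, into the band on the other side of $f$. It only requires $|G_1|<|f|$.

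If $u$ lies on no cycle of the site graph, the lengths at $u$ can be chosen freely, by rescaling the branches attached to it. All moves $(M_j)$ at $u$ and all slides of $u$ are then possible. In a tree diagram, every move is possible.

## 2. Study of tree diagrams

In §2.3 we define a locally constant function $\zeta:\widetilde{\mathcal R}(\tau)\to\mathbb Z/2$. The aim of this section is the following result.

**Theorem 2.1.** *If $\tau$ has no large site, $\widetilde{\mathcal R}(\tau)$ is connected. If it has at least two large sites, or exactly one and that site has size $2$, then $\widetilde{\mathcal R}(\tau)$ has two components, distinguished by $\zeta$.*

### 2.1 Removing cycles

**Proposition 2.1.** *For every $\tau$, each component of $\widetilde{\mathcal R}(\tau)$ contains a tree diagram.*

*Proof.* Consider the diagrams of the component which have $\mu$ Möbius caps. By Lemma 1.1 they exist, and $\mu\ge1$ because $N$ is non-orientable. The moves preserve this set of diagrams. Suppose that none of them is a tree diagram. Choose one minimizing the distance $d$, in the site graph, from a site $u$ with a Möbius cap to a site on a cycle.

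*Suppose $d>0$.* Let $u,u_1,\dots,u_d$ be a shortest path. Using $(M_1)$, bring the Möbius cap next to the face of $u$ glued to $u_1$. Regard $u$ as inserted along the chord between these two faces, and slide it across a chord of $u_1$. Now $u_1$ has a Möbius cap.

If $u$ has landed in the edge $u_1u_2$, it still lies on no cycle. Slide it across a chord of $u_2$, and continue in this way. At the latest after crossing $u_d$, the site $u$ has left the path. The distance is now at most $d-1$, a contradiction.

*Suppose $d=0$.* We first show that $(M_1)$ is possible across any chord $e$ of a face $A$ with a Möbius cap. The complement of the cores is orientable by Lemma 1.1, so it has an upward direction. Choose this direction so that the Möbius band lies below $A$. Each chord leads from the band below it to the band above it, and none leads into this Möbius band.

Let $Q$ be the set of bands which can be reached by a sequence of such steps beginning with $e$. Suppose that $Q$ contains no cap, and no band with a marked sector on its top. Then all the tops of bands of $Q$ occur among the bottoms of bands of $Q$, and these bottoms also contain $e$. This contradicts the equality of perimeters. So there is a simple path from $e$ to a cap or to such a marked sector. Add a large constant to the lengths of its chords, and to that of the final sector in the second case. The result is a metric in which $e$ makes up more than half of $\partial A$.

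Now let $P$ be a face of $u$ whose gluing lies on a cycle, chosen closest to the Möbius cap in the tree of $u$. Move the cap to $P$ by successive moves $(M_1)$. The last move changes the parity of one end of one edge of the cycle. It therefore changes whether the cycle preserves orientation. But the complement of the cores is orientable both before and after this move, by Lemma 1.1. This is a contradiction. ∎

### 2.2 Changing the attachments

**Proposition 2.2.** *Two tree diagrams of type $\tau$ with the same matchings are equivalent.*

*Proof.* We use only $(M_1)$ and $(F_1)$. A *row* is a sequence of distinct sites $u_1,\dots,u_p$, with a chord $e_i$ at each, whose two faces $L_i,R_i$ are such that $R_i$ is glued to $L_{i+1}$. A *chain* is a tree diagram with a row containing all the sites.

*Every tree diagram is equivalent to a chain.* Take a row of maximal length among the diagrams obtainable by these moves. The face $R_p$ is capped, since otherwise the row could be extended. If some site is missing from the row, then so is some terminal vertex $u$ of the site tree. Regard $u$ as inserted in a band of the diagram formed by the other sites. By slides it can reach any band of that diagram, in particular the cap of $R_p$. This lengthens the row, a contradiction.

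*Chains with the same chords $e_i$ are equivalent.* Call the caps of $L_1$ and $R_r$ the left and right *end caps*, and the others *side caps*. Slides permute the sites arbitrarily, without changing any of the caps.

When $u_i$ is at the right end, the faces on the $R_i$-side of $e_i$ are all capped and form a subtree. The moves $(M_1)$ permute their caps arbitrarily. Thus any side cap on this side can be exchanged with the right end cap, leaving everything else unchanged. The same holds on the left.

Since $c\ge1$, we may therefore assume that an end cap is a Möbius cap. Reading the chain backwards if necessary, we may assume it is the right one. We can now interchange $L_i$ and $R_i$ for any $i$: bring $u_i$ to the right end, apply $(M_1)$ across $e_i$, and bring it back. Consequently any side cap can be exchanged with the left end cap. These exchanges generate all permutations of the caps other than the right end cap, which proves the claim.

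*The choice of the $e_i$ does not matter.* Suppose that $e_i$ and $e'_i$ share a face. A chain in which $u_i$ comes last and is glued along that face is a chain for both choices. Any two chords at a site are linked by a sequence of such steps. ∎

The class of a tree diagram thus depends only on its matchings. We may choose the attachments so that a given face has a Möbius cap, or so that two given faces at different sites are glued. Lemma 1.2 then gives:

**Corollary 2.1.** *The class of a tree diagram is unchanged by rotating an odd number of chords at one site. It is also unchanged by simultaneously rotating two chords at each of two sites.* ∎

### 2.3 The Arf invariant

Recall from [J] and [KZ, §3] that an oriented foliation of a closed oriented surface, with singularities of even index, defines a quadratic form on $H_1(\,\cdot\,;\mathbb Z/2)$. On a simple closed curve it is given by $q(\gamma)=\operatorname{ind}(\gamma)+1$, where $\operatorname{ind}$ is the winding number relative to the foliation. Its Arf invariant is unchanged by deformation.

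Given a framed differential, collapse each oval with zeros to a point of $N$. Every site becomes a saddle with $2n_i$ prongs. At each site of even size, insert in the sector $0$ a new loop, enclosing closed leaves around a new boundary circle. All sizes are now odd, so all indices are even. Let $\zeta$ be the Arf invariant of the induced foliation on the oriented double of this surface.

The construction can be done continuously along paths, so $\zeta$ is locally constant. If $\omega$ has no real zero and all its zeros have even order, $\zeta$ is the usual spin parity.

**Lemma 2.1.** *For a tree diagram with $\nu_i$ even faces at the $i$-th site,*
$$\zeta=r-1+\sum_i\nu_i \pmod 2 .$$

*Proof.* The added petals are odd faces, so we may assume that all the $n_i$ are odd. The double consists of two copies of a planar surface $P$, glued along closed leaves $a_0,\dots,a_h$, one for each cap. By (1), their number is even. Rotating the gluing maps is a deformation, so we may compute on the ordinary double of $P$.

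Orient $P$. Each $a_i$ is then a top or a bottom boundary. Choose disjoint arcs from $a_0$ to the $a_i$, vertical at their ends, and let $b_i$ be their doubles. The $a_i,b_i$ with $i\ge1$ form a symplectic basis, and $q(a_i)=1$.

If the $i$-th arc turns through an angle $\theta$ relative to the foliation, then $\operatorname{ind}(b_i)=\theta/\pi$. Hence $q(b_i)=1$ exactly when one of $a_0,a_i$ is a top and the other a bottom. Since the total number of boundaries is even, $\zeta$ is the number of tops modulo $2$.

At the $i$-th site, the faces above the spine are those of one parity. Their number is congruent to $\nu_i$, because $n_i+1$ is even. Exactly $r-1$ of all these faces are glued, and the others give the tops. ∎

*Proof of Theorem 2.1.* By Propositions 2.1 and 2.2, it suffices to compare collections of matchings. A site of size $1$ has one matching. A site of size $2$ has two, which are distinguished by $\zeta$. It remains to treat the case where there are two large sites $u,v$.

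Rotating two chords changes $\nu$ by $\pm1$. Such rotations connect all matchings at a site. Indeed, rotating two chords of an even face increases $\nu$, and this process ends at the unique matching whose even faces are all petals. A large site always admits such a rotation.

Take two collections with the same $\zeta$. Using simultaneous rotations with $v$, make them agree at all sites other than $v$. They then differ at $v$ by an even number of rotations. Pair these with one fixed rotation at $u$, performed alternately forwards and backwards. By Corollary 2.1 the collections are equivalent. Both values of $\zeta$ occur, by Lemma 2.1. ∎

## 3. Study of the types with a single large site

### 3.1 Statement

Until §3.6, the type $\tau$ has exactly one large site $(n,S)$, and $n\ge3$. The class of a tree diagram depends only on its matching at that site.

A matching is *linear* if its tree is a path. Its two petals then form an axis $\{a,a+n\}$, and each chord joins two rays exchanged by the reflection $\rho:s\mapsto 2a-s$. There is exactly one linear matching for each axis.

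**Theorem 3.1.** *Each rigid axis defines a component of $\widetilde{\mathcal R}(\tau)$ whose tree diagrams are exactly those with the linear matching of that axis. The other components are distinguished by $\zeta$. There are two of them, except when $n=3$ and all axes are rigid, in which case there is one.*

### 3.2 Non-linear matchings

**Lemma 3.1.** *Two non-linear matchings of size $n\geq3$, whose numbers $\nu$ of even faces have the same parity, are related by rotations of odd numbers of chords. Both parities occur if $n\ge4$. If $n=3$, then $\nu$ is odd for the non-linear matchings and even for the linear ones.*

*Proof.* For $n=3$, the non-linear matchings are the two stars, with $\nu=1$ and $\nu=3$. They differ by a rotation of three chords. The linear ones have $\nu=2$.

For $n=4$, the two stars have $\nu=1$ and $\nu=4$. Any other non-linear tree has a vertex of degree three, and rotating its three chords gives a star. Adding petals shows that both parities occur for all $n\geq4$.

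Let $n\ge5$ and fix the parity of $\nu$. Let $K_s$ be the set of matchings of that parity in which the sector $s$ is a petal whose deletion leaves a non-linear matching. Every non-linear matching of that parity lies in some $K_s$. By induction, each $K_s$ lies in a single class, since rotations can be performed with the petal in place.

To find an element of $K_s\cap K_{s'}$, for non-adjacent $s,s'$, add petals at $s$ and $s'$ to a non-linear matching of the other $2n-4$ rays. For $n\ge6$ this can be done with either parity. So $K_s$ meets $K_{s+2}$ and $K_{s+3}$, which suffices.

For $n=5$ the smaller matching is a star, and the resulting $\nu$ is even exactly when $s-s'$ is odd. In the even case, $K_s$ meets $K_{s+3}$, and $3$ generates $\mathbb Z/10$. In the odd case, $K_s$ meets $K_{s+2}$. The two stars, which lie in $K_0$ and $K_1$, differ by a rotation of five chords. ∎

### 3.3 Collapsing the ovals

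Let $\hat\tau$ be the type obtained by replacing every $S_i$ by $\emptyset$. Cut $X$ along the ovals with zeros and collapse each resulting circle to a point. This gives a connected surface $\hat X$ with an involution.

A collar of such a circle can be identified with a punctured disc so that $\beta$ becomes $\operatorname{Im}(z^{n_i-1}dz)$: one shrinks the marked arcs along the leaves. So $\beta$ induces a closed anti-invariant form $\hat\beta$ on $\hat X$, well defined up to isotopy. It has two zeros $p,\sigma p$ of order $n-1$, and the sites of size $1$ become marked points.

This operation can be reversed. Both operations can be done continuously along paths, since the germ of $\beta$ at a site depends only on $(n_i,S_i)$.

A path is *positive* for a closed form if the form is positive on its tangent vectors. The form is *transitive* if every regular point lies on a closed positive path. For the imaginary part of an abelian differential, any two regular points are joined by a positive path [Ca]. We need Calabi's converse in an equivariant form with a parameter.

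**Lemma 3.2.** *Let $(\beta_t)$ be a continuous path of transitive anti-invariant closed forms, equal near their zeros to the imaginary part of a fixed germ of real differential. Then there is a continuous path of real differentials $\alpha_t+i\beta_t$. For each $t$, its component depends only on $\beta_t$.*

*Proof.* Fix $t$. Cutting off a primitive of the real part of the germ gives an exact form $\alpha^0$ with $\alpha^0\wedge\beta_t>0$ on punctured discs around the zeros. A closed positive path gives a closed form $\theta$, supported near the path, with $\theta\wedge\beta_t\ge0$ and strict inequality along the path. By compactness, adding large multiples of finitely many such forms to $\alpha^0$ gives $\alpha\wedge\beta_t>0$ away from the zeros. Averaging makes $\alpha$ invariant.

This inequality is open in $t$ and convex in $\alpha$. A partition of unity in $t$ gives the path, and convexity gives the last assertion. ∎

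Let $U\subset\widetilde{\mathcal R}(\tau)$ be the set where $\hat\beta$ is transitive. The proof above shows that it is open.

**Corollary 3.1.** *Collapsing defines a locally constant map $U\to\pi_0\widetilde{\mathcal R}(\hat\tau)$. Two diagrams which are realizable and equivalent for $\hat\tau$ are realizable and equivalent for $\tau$, and have representatives in $U$.*

*Proof.* The first assertion follows from Lemma 3.2. For the second, reopen the ovals along a path in $\widetilde{\mathcal R}(\hat\tau)$. The forms obtained are transitive, since a short positive arc, even one crossing an oval, can be closed up by a positive path in $\hat X$. Apply Lemma 3.2 again. ∎

We recall from [KZ, §2.1] the hyperelliptic components of $\mathcal H(2g-2)$ and $\mathcal H(g-1,g-1)$. In the second, the hyperelliptic involution $\iota$ exchanges the two zeros. In both, the quotient by $\iota$ is a sphere with a quadratic differential having one zero and simple poles. Every closed leaf of the quotient bounds a disc containing two poles and no zero. So $\iota$ preserves every horizontal cylinder and exchanges its two ends.

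For a real differential, $\iota$ commutes with $\sigma$. It thus acts on $N$, reversing $\xi$.

**Lemma 3.3.** *Suppose that there is only one site and that $S$ is contained in some axis. A realizable diagram with at least one cap lies in a hyperelliptic component if and only if there is an axis containing $S$ whose reflection $\rho$ has these properties:*

- *$\rho$ preserves the matching;*
- *each face $A$ is capped if $\rho A=A$, and is glued to $\rho A$ otherwise.*

*In that case $\iota$ acts on the sectors by $\rho$. For a tree diagram, the condition says that the matching is linear with this axis.*

*Proof.* In a hyperelliptic component, $\iota$ fixes the capped faces and exchanges glued faces. As there is a cap, it preserves the parity of sectors. It also exchanges incoming and outgoing rays, so it acts by the reflection in an axis. It preserves $S$, and exchanges the two zeros when $|S|=2$. Hence $S$ lies in the axis.

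Conversely, choose a $\rho$-invariant metric. The spine lifts to two copies $K$ and $\sigma K$, joined along the oval if $S\ne\emptyset$. Since $A$ and $\rho A$ have the same parity, each cylinder of $X$ joins a face $A$ of $K$ to the face $\sigma\rho A$ of $\sigma K$. The isometry $\sigma\rho$ therefore extends by half-turns of the cylinders. It gives a holomorphic involution, which exchanges the zeros if there are two.

The quotient is a planar neighbourhood of $K$ with its faces filled by discs and its oval, if any, folded by $\rho$. This is a sphere. ∎

For $x\in U$, collapse and forget the marked points. If the resulting component lies in $\mathcal H^{hyp}(n-1,n-1)$, let $\Lambda(x)$ be the permutation of the sectors induced by $\iota$. Otherwise put $\Lambda(x)=*$. The function $\Lambda$ is locally constant on $U$. By Lemma 3.3, its value on a tree diagram is the reflection in the axis if the matching is linear, and $*$ otherwise.

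### 3.4 Non-rigid axes

Fix an axis and shift the labels so that it is $\{0,n\}$. Then $\rho(s)=-s$, and the faces of the linear matching are the sets $\{s,-s\}$.

For $c\ge3$ and $s\notin\{0,n\}$, define a diagram $D(s)$ as follows. Rotate the two chords of the face $\{s,-s\}$. This creates a petal at $s$ with chord $e$ and a petal at $-s$ with chord $e'$, both adjacent to one face $Z$. Glue the two petals together. Cap all the other faces, using $c-2$ Möbius caps, one of them on $Z$. Insert the sites of size $1$ in the band joining the petals, each with a marked sector turned towards the petal $-s$.

This diagram is realizable for $\hat\tau$ and has $\Lambda=\rho$. By Proposition 2.1 for $\hat\tau$ and Corollary 3.1, it is equivalent to the linear tree diagrams of our axis.

**Proposition 3.1.** *If $n\ge4$, the linear matching of a non-rigid axis is equivalent to a non-linear matching. If $n=3$, the linear matchings of all non-rigid axes are equivalent to each other.*

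*Proof.* Choose $s\in S^*$ violating rigidity, and start from $D(s)$. Call *partner* the face joined to the petal $s$. Either $s$ is marked, or sites of size $1$ have been inserted. In both cases the partner may have any perimeter greater than $|e|$, the difference being absorbed by marked sectors. Taking $e$ very short, we can therefore perform any move $(M_j)$ on chords other than $e$.

Suppose that $s$ is at distance at least $2$ from the axis. Then $Z$ has four chords, in the cyclic order $y,e,y',e'$. Apply $(M_3)$ to $y,y',e'$. The partner becomes the new face bordered by $e$. Exchange its attachment with the adjacent Möbius cap by $(M_1)$. The partner now has at least three chords, none of which is $e$.

Suppose that $s$ is at distance $1$ from the axis, so that $c\ge4$. Then $Z$ has three chords $e,e',y$. We may choose $D(s)$ so that the face $Y$ beyond $y$ also has a Möbius cap. Apply $(M_1)$ across $e'$ and then across $y$. The partner is now $Y$, which has two chords if $n\ge4$.

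In both cases the final diagram is realizable for $\hat\tau$: take $|e|$ equal to the perimeter of the partner. If $n\ge4$, a petal is glued to a face which is not a petal, so $\Lambda=*$ by Lemma 3.3. Proposition 2.1 for $\hat\tau$ and Corollary 3.1 make this diagram equivalent to a non-linear tree diagram.

If $n=3$, the face $Y$ is a petal. The final diagram satisfies Lemma 3.3, for $\hat\tau$, with the other axis not containing $s$. Thus, for every $s\in S^*$, the two axes not containing $s$ are equivalent. This identifies all the non-rigid axes. ∎

### 3.5 Rigid axes

We first describe the complement of $U$. Throughout this subsection the marked points of $\hat X$ are regarded as regular points. Let $\bar N$ be the closed surface with $c$ crosscaps obtained by filling the boundary circles of $\hat X/\sigma$ with discs.

**Lemma 3.4.** *If $x\notin U$, then $c\ge3$. If $c=3$, there is a unique open one-holed torus $W\subset\hat X$, bounded by saddle connections and disjoint from $\sigma W$, with the following properties.*

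1. *Any two points of $W$ are joined by a positive path, and no positive path leaves $W$.*
2. *The complement of $W$ in $\bar N$ is the core part of a Möbius band: it becomes a Möbius band when $W$ is slightly shrunk. The form $\hat\beta$ is exact away from $W$, $\sigma W$ and the ovals.*
3. *Exactly two rays lie in $W$. They bound a sector $s$, and $s\in S^*$. The other rays are joined in pairs by chords.*

*Proof.* The saddle connections cut $\hat X$ into finitely many cylinders and minimal domains. Form the directed graph with these domains as vertices and an upward edge across each saddle connection. If this graph were strongly connected, $\hat\beta$ would be transitive.

Choose a strongly connected component which no edge leaves. Let $W$ be the union of its domains and of the saddle connections between them. It satisfies (1). Some edge enters $W$ and none enters $\sigma W$. Hence $W\cap\sigma W=\emptyset$, and $W$ embeds in $\bar N$.

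If $W$ were planar, $\hat\beta$ would have a primitive on it, since the periods around its ends vanish. This primitive could attain its maximum neither in the interior nor on the boundary, above which $W$ lies. So $W$ has genus $h\ge1$, and $c\ge3$.

Let $c=3$, and let $m$ be the number of ends of $W$. Every end approaches the unique zero in $\bar N$. So the complement of a compact core of $W$ is connected, and
$$-1\le(2-2h-m)+(2-m).$$
Thus $h=m=1$, and this complement is a Möbius band. It contains no second torus, which gives uniqueness. The part of $\hat X$ outside $W$, $\sigma W$ and the ovals is planar and bounded by leaves. This gives (2), and shows that the rays outside $W$ end at the zero.

Each corner of $W$ contains an even number of rays in its interior, because $W$ always lies above its boundary. By the Poincaré–Hopf formula there are two such rays in all. They bound a sector $s$, the only sector of $W$ lying below a zero.

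If there is a site of size $1$, then $s\in S^*$ by definition. Otherwise, apply Stokes' formula to $\alpha$ on $W\subset X$. Part of the boundary must have $W$ below it, and this can only be an arc of oval in the sector $s$. Hence $s\in S$. ∎

Let $c=3$ and $x\notin U$. Replacing $W$ by a disc turns the chords outside $W$ into a graph with one vertex in $\mathbb{RP}^2$. A two-sided chord crosses no other chord at the vertex, whereas the one-sided chords cross pairwise. Let $j$ be the number of one-sided chords. If $j>0$, the alternation of rays forces $j$ to be odd, and the graph is the common limit of the two sides of a move $(M_j)$.

Let $B$ be a small coordinate ball around $x$. Each two-sided chord lifts to a loop which bounds, together with some ovals. Its $\beta$-period thus vanishes on $B$, and it persists. If $j>0$, the one-sided chords have periods $\pm t$, where the linear coordinate $t$ is the difference in height between the two zeros. For $t\ne0$ their rays reconnect according to one side or the other of $(M_j)$, unless they are diverted into $W$ at the sector $s$.

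There are two cases.

- **(a)** *The boundary of $W$ contains no one-sided chord.* It then persists, so $B\cap U=\emptyset$, and $s$ is constant on $B$.
- **(b)** *The boundary of $W$ is one of the words (2), say $zGz'H$, with $s$ in the part $G$.* Choose the sign of $t$ so that $G$ borders the Möbius band when $t>0$. For $t\le0$, the torus is still bounded by saddle connections. These points lie outside $U$ and have the same sector $s$.

**Lemma 3.5.** *In case (b), the half-ball $B\cap\{t>0\}$ lies in $U$. It contains a point whose collapse has the following diagram $D^+$. The sector $s$ is a petal adjacent to the Möbius face. This petal is glued to the face beyond one of the $j$ chords of the move $(M_j)$. All other faces are capped.*

*Proof.* Choose a closed positive path $\gamma\subset W$ crossing both rays of the sector $s$. It remains positive on $B$. For $t>0$, consider the leaves at heights between those of the two zeros. They follow the lift of the boundary of the Möbius face, and are diverted only at the sector $s$ and at its conjugate. A segment of such a leaf therefore joins $\gamma$ to $\sigma\gamma$. Perturbing it, we obtain positive paths from each of these curves to the other.

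Suppose the form were not transitive, with torus $W'$. The curve $\gamma$ avoids the ovals and has non-zero period. By Lemma 3.4(2), either $\gamma$ or $\sigma\gamma$ meets $W'$. Both then lie in $W'$, contradicting $W'\cap\sigma W'=\emptyset$.

Now choose a point of $B$ with $t=0$ and $[\beta]$ rational. The two rays in $W$ form a chord, and the rest of $W$ is a cylinder joining the petal $s$ to the face $zGz'H$. Increase $t$ slightly, keeping the periods in $W$ fixed. This gives $D^+$. ∎

**Proposition 3.2.** *The linear matching of a rigid axis is equivalent to no other matching.*

*Proof.* Keep the axis $\{0,n\}$ and its reflection $\rho$.

If $c\ge4$, there is only one site and $S$ lies in the axis. By Lemma 3.3, the differential lies in a hyperelliptic component, where the action of $\iota$ on the sectors is locally constant. The same lemma shows that this action determines the matching of a tree diagram.

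If $c\le2$, Lemma 3.4 gives $U=\widetilde{\mathcal R}(\tau)$, and we use the invariant $\Lambda$.

Let $c=3$. Define $V$ as the set of points outside $U$ satisfying three conditions:

- the sector $s$ is not on the axis;
- the rays outside $W$ are matched as in $D(s)$;
- either the chord $e'$ around $-s$ is one-sided, or the petal $-s$ has a Möbius cap.

We show that $E=\Lambda^{-1}(\rho)\cup V$ is open and closed. Only points $x\notin U$ need to be checked.

*The set $E$ is open.* Let $x\in V$. If the petal $-s$ has a Möbius cap, then $j=0$ and $B\subset V$. Otherwise $e'$ is one-sided. It is the only one-sided chord, because the matching is non-crossing. We are in case (b), with $H$ equal to the sector $-s$. The points with $t\le0$ lie in $V$. Since $D^+=D(s)$, we have $\Lambda=\rho$ on the connected set $B\cap\{t>0\}$.

*The set $E$ is closed.* Suppose first that $x$ is a limit of points of $V$. If they have the same chords as $x$, then $x\in V$. Otherwise they have $t\ne0$, and their Möbius face has at least $j$ chords. This face is the petal $-s$, so $j=1$ and the one-sided chord of $x$ is $e'$. Again $x\in V$.

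Suppose next that $x$ is a limit of points where $\Lambda=\rho$. We are in case (b), and $D^+$ satisfies the conditions of Lemma 3.3 for $\hat\tau$ and $\rho$. So the petal $s$ is glued to a petal $-s\ne s$, and every other face is $\rho$-invariant. This forces $D^+=D(s)$.

Now $s\in S^*$ by Lemma 3.4. By rigidity, $s$ is at distance $1$ from the axis, so the Möbius face of $D(s)$ has exactly three chords $e,e',y$. The $j$ chords of the move include $e'$ and exclude $e$. As $j$ is odd, $j=1$. Hence $x\in V$.

Thus $E$ is a union of components. Every tree diagram has a representative in $U$, and that representative lies in $E$ exactly when its matching is linear with our axis. ∎

*Proof of Theorem 3.1.* Every component contains a tree diagram, by Proposition 2.1. Proposition 3.2 gives the components of the rigid axes. By Lemmas 2.1 and 3.1, the non-linear matchings give two components if $n\ge4$, distinguished by $\zeta$, and one if $n=3$.

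By Proposition 3.1, the non-rigid axes give no further component if $n\ge4$. If $n=3$ and there is a non-rigid axis, they give exactly one, on which $\zeta$ takes the other value. ∎

### 3.6 Forgetting the framing

*Proof of Theorem 2.* The components of $\mathcal R(\tau)$ are the orbits of those of $\widetilde{\mathcal R}(\tau)$ under changes of framing. These changes are generated by permutations of identical sites and by the stabilizers of the $S_i$ in $G_{n_i}$.

Permutations of sites and maps $s\mapsto s+2a$ preserve $\sum\nu_i$. A reflection in $G_{n_i}$ replaces $\nu_i$ by $n_i+1-\nu_i$. By Lemma 2.1, it changes $\zeta$ exactly when $n_i$ is even. So the two values of $\zeta$ are identified exactly when some site of even size is symmetric.

Finally, the components of the rigid axes are permuted as the axes are. The theorem now follows from Theorems 2.1 and 3.1. ∎

*Proof of Theorem 1.* Here $n_i=m_i+1$ and $S_i=\emptyset$, so every site is large and symmetric. Thus $\varepsilon=2$ exactly when all the $m_i$ are even, and $\zeta$ is then the spin parity.

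If $r\ge2$, we obtain two components, of opposite spin parities, when all the $m_i$ are even, and one component otherwise.

If $r=1$ and $m_1=1$, we obtain one component. If $r=1$ and $m_1\ge2$, all axes are rigid and form one orbit. By Lemma 3.3, exactly one real component lies in the hyperelliptic component. There are two others, of opposite spin parities, if $m_1\ge4$ is even. There is one other if $m_1$ is odd or equal to $2$.

In each case this is precisely the list of complex components given in [KZ, Theorems 1 and 2]. ∎

**Example 3.1.** In $\mathcal H(2g-2)$ there is one site, of size $g-1$, with one marked sector and trivial stabilizer. For $g\geq5$, the number of rigid axes is $1$ if $c\ge4$, is $3$ if $c=3$, and is $g-1$ if $c\le2$. This gives the table of the introduction.

**Example 3.2.** A conjugate pair of simple zeros is a symmetric site of size $2$. Consider real differentials with simple zeros, not all of them real, on non-dividing curves of genus $g$. Two of them can be deformed into each other through such differentials if and only if there is a bijection between their ovals preserving the number of zeros on each.

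## References

[AA] P. Apisa, J. Aygun, *Components of strata of k-differentials and their orbit closures*, arXiv:2604.26177.

[B1] C. Boissy, *Connected components of the strata of the moduli space of meromorphic differentials*, Comment. Math. Helv. 90 (2015), 255–286.

[B2] C. Boissy, *Moduli space of meromorphic differentials with marked horizontal separatrices*, Algebr. Geom. Topol. 20 (2020).

[Ca] E. Calabi, *An intrinsic characterization of harmonic one-forms*, in Global Analysis (Papers in Honor of K. Kodaira), 1969, 101–117.

[CY] D. Chen, F. Yu, *An algebro-geometric perspective on the topology of moduli spaces of differentials*, arXiv:2601.13127.

[Cr] R. Crétois, *Automorphismes réels d'un fibré et opérateurs de Cauchy-Riemann*, arXiv:1110.6899.

[DN] C. Danthony, A. Nogueira, *Measured foliations on nonorientable surfaces*, Ann. Sci. École Norm. Sup. 23 (1990), 469–494.

[J] D. Johnson, *Spin structures and quadratic forms on surfaces*, J. London Math. Soc. 22 (1980), 365–373.

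[KZ] M. Kontsevich, A. Zorich, *Connected components of the moduli spaces of Abelian differentials with prescribed singularities*, Invent. Math. 153 (2003), 631–678.

[La] E. Lanneau, *Connected components of the strata of the moduli spaces of quadratic differentials*, Ann. Sci. École Norm. Sup. 41 (2008), 1–56.

[Lo] E. Looijenga, *The discriminant of a real simple singularity*, Compositio Math. 37 (1978), 51–62.

[LM] E. Looijenga, G. Mondello, *The fine structure of the moduli space of abelian differentials in genus 3*, Geom. Dedicata 169 (2014), 109–128.

[N] S. M. Natanzon, *Moduli of Riemann surfaces, real algebraic curves, and their superanalogs*, Transl. Math. Monogr. 225, AMS, 2004.

[SW] J. Smillie, B. Weiss, *Minimal sets for flows on moduli space*, Israel J. Math. 142 (2004), 249–260.

[V] V. A. Vassiliev, *Complements of discriminants of simple real function singularities*, arXiv:2109.12287.

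[W] A. Wright, *Cylinder deformations in orbit closures of translation surfaces*, Geom. Topol. 19 (2015), 413–438.
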